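# One-Shot Coding over General Noisy Networks via a Product Decoder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the one-shot coding theorem of Liu and Li for acyclic discrete networks, with the same constants, for both public-randomness and deterministic schemes. The decoder minimizes an explicit product of codebook entries, and its error probability follows from a union bound. The proof needs no Poisson matching lemma, ranking of codewords, recursive refinement of distributions or genie-aided network. We also show that the logarithmic alphabet factor in the theorem cannot be removed.

## I. Introduction

One-shot information theory asks what can be guaranteed when every source and channel is arbitrary and is used once. A good one-shot bound yields asymptotic and finite-blocklength results when applied to product distributions. For networks, the challenge is to keep the analysis manageable as the number of auxiliary random variables grows.

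Several techniques are available for multi-user settings. Verdú [1] gave one-shot packing and covering lemmas, and Yassaee, Aref and Gohari [2] analyzed stochastic likelihood coders. Li and Anantharam [3] introduced the Poisson matching lemma, building on the Poisson functional representation of Li and El Gamal [4]. Recent work includes a list version of that lemma [5] and a pairwise-error framework covering the two-user multiple access channel [6].

Liu and Li [7] proved a single one-shot bound for all *acyclic discrete networks*, a model adapted from Lee and Chung [8]. Their proof, also presented in [9, Ch. 3], is the only one we know. Its decoder sorts a codebook, turns the reciprocal ranks into a random distribution, and repeats this "refinement" through the other codebooks. It then applies the Poisson functional representation to a marginal of the result. The analysis uses the Poisson matching lemma for the last step. It undoes the refinements one at a time by an exponential process refinement lemma, which rests on the generalized Poisson matching lemma of [3]. A coupling with a genie-aided network completes the proof.

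In this paper, we keep the encoders and the decoding order of [7] and replace the decoding rule. Apart from logarithmic factors, each error term in the theorem has the form

$$
\frac{p_1}{q_1}\prod_{k\ge 2}\Big(1+\frac{p_k}{q_k}\Big),
$$

where $p_k$ is an encoder's probability of the $k$-th auxiliary and $q_k$ is a conditional probability that the decoder can compute. The decoder does not know $p_k$. However, the codebook entry selected by the encoder has mean exactly $p_k$. We therefore let the decoder *substitute codebook entries for the $p_k$'s and minimize this expression*. The mean score of the correct candidate is then the desired error term, and a union bound over the wrong candidates contributes the logarithmic factors.

The argument invokes no result from the papers above, but it uses some familiar ideas. Conditioning on the true codeword before taking a union bound is the method of the random-coding union bound [10]. Bounding the probability of a correct outcome from below is the approach of [2]. The weights in our analysis play the role of the rank-based weights in [3], [7].

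Section II collects three facts about exponential random variables, and Section III analyzes the decoder. Sections IV and V state the network model and the main theorem. Section VI gives two examples, one of which shows that the logarithmic factor is necessary. The complete proof of the main theorem consists of Lemma 1, Lemma 2 and the appendix.

### Notations

All alphabets are finite, except that of the public randomness. We write $[i..j]=\{i,\dots,j\}$ and $[j]=[1..j]$. The information density is $\iota(X;Y)=\log_2\big(P_{X|Y}(X|Y)/P_X(X)\big)$, and $\delta_{\mathrm{TV}}(P,Q)=\max_{\mathcal E}\,(Q(\mathcal E)-P(\mathcal E))$. A conditional distribution given a value of probability zero is an arbitrary fixed distribution. We set $z/0=\infty$ for $z>0$, and break ties by a fixed order.

## II. Preliminaries

An *exponential process* over $\mathcal U$ is a family $Z=(Z(v))_{v\in\mathcal U}$ of i.i.d. $\mathrm{Exp}(1)$ random variables with values in $(0,\infty)$. It serves as a random codebook.

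**Definition 1 (Poisson functional representation [4]).** For a distribution $p$ over $\mathcal U$, let

$$
Z[p]:=\operatorname*{argmin}_{v}\frac{Z(v)}{p(v)}.
$$

The first two statements below are standard, and also underlie [3], [4]. The third replaces the harmonic sum in [7].

**Lemma 1.** *Let $p,q$ be distributions over $\mathcal U$, let $p(u)>0$, and let $G:=\{Z[p]=u\}$. Then*

$$
\mathbf P(G)=\mathbf E[Z(u)\mid G]=p(u), \tag{1}
$$

$$
\mathbf P\big(Z(v)\le t\mid G,Z(u)\big)\le t\qquad\text{for all } v\ne u,\ t\ge0, \tag{2}
$$

$$
\sum_{v\in\mathcal U}\mathbf E\bigg[\frac{q(v)}{q(v)+Z(v)}\,\bigg|\,G,Z(u)\bigg]\le\ln|\mathcal U|+1. \tag{3}
$$

*Proof.* Up to a null set, $G$ says that $Z(v)>Z(u)p(v)/p(u)$ for all $v\ne u$. Hence

$$
\mathbf P\big(G,\ Z(u)\in dz\big)=e^{-z}\prod_{v\ne u}e^{-zp(v)/p(u)}\,dz=e^{-z/p(u)}\,dz,
$$

which gives (1). Given $G$ and $Z(u)$, each other $Z(v)$ is an $\mathrm{Exp}(1)$ variable conditioned to exceed a constant. Its density is at most $1$, which gives (2).

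The fraction in (3) lies in $[0,1]$, and exceeds $t\in(0,1)$ exactly when $Z(v)<q(v)(1/t-1)$. Counting $v=u$ as $1$ and applying (2) to the others, the conditional expected number of such $v$ is at most $1+(1/t-1)=1/t$. It is also at most $|\mathcal U|$. So the sum in (3) is at most $\int_0^1\min\{|\mathcal U|,1/t\}\,dt=\ln|\mathcal U|+1$. ∎

## III. Product Decoding Lemma

Let $Z_1,\dots,Z_m$ be independent exponential processes over $\mathcal U_1,\dots,\mathcal U_m$. The following rule decodes the first auxiliary with the help of all $m$ codebooks. The other auxiliaries need not be recovered correctly.

**Definition 2 (Product decoder).** For a distribution $Q$ over $\mathcal U_1\times\dots\times\mathcal U_m$ and a tuple $v=(v_1,\dots,v_m)$, write $q_k(v):=Q(v_k\mid v_{k+1},\dots,v_m)$. The *product decoder for $Q$* outputs the first coordinate of the tuple that minimizes

$$
S(v):=\frac{Z_1(v_1)}{q_1(v)}\prod_{k=2}^m\bigg(1+\frac{Z_k(v_k)}{q_k(v)}\bigg).
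$$

For $m=1$, this is the decoder $Z_1[Q]$ of [3].

**Lemma 2 (Product decoding lemma).** *Let $p_k$ be a distribution over $\mathcal U_k$ for each $k\in[m]$. Fix a tuple $u$ with $Q(u)>0$ and all $p_k(u_k)>0$, and let $G:=\{Z_k[p_k]=u_k\text{ for all }k\}$. The output $\hat U$ of the product decoder for $Q$ satisfies*

$$
\mathbf P(\hat U\ne u_1\mid G)\le\gamma\,\frac{p_1(u_1)}{q_1(u)}\prod_{k=2}^m\bigg(1+\frac{p_k(u_k)}{q_k(u)}\bigg),
\qquad \gamma:=\prod_{k=2}^m\big(\ln|\mathcal U_k|+1\big).
$$

*Proof.* Let $\mathbf P',\mathbf E'$ denote conditioning on $G$ and on $Z_1(u_1),\dots,Z_m(u_m)$. This conditions each process separately, so the processes remain independent. It also makes $S(u)$ a finite constant.

Put $w_k(v):=q_k(v)/(q_k(v)+Z_k(v_k))$. An error requires a tuple $v$ with $v_1\ne u_1$ and $S(v)\le S(u)$. By the union bound,

$$
\begin{aligned}
\mathbf P'(\hat U\ne u_1)
&\le\sum_{v:\,v_1\ne u_1}\mathbf P'\Big(Z_1(v_1)\le S(u)\,q_1(v)\prod_{k=2}^m w_k(v)\Big)\\
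&\overset{(a)}{\le} S(u)\sum_v q_1(v)\prod_{k=2}^m\mathbf E'[w_k(v)]\\
&\overset{(b)}{\le}\gamma\,S(u).
\end{aligned}
$$

Here (a) uses (2) and independence. For (b), sum over $v_1,v_2,\dots,v_m$ in this order, noting that the $k$-th factor depends only on $v_k,\dots,v_m$. The sum over $v_1$ is $1$. For $k\ge2$, the sum over $v_k$ is at most $\ln|\mathcal U_k|+1$, by (3) with $q=Q(\cdot\mid v_{k+1},\dots,v_m)$.

Now take the expectation given $G$. The factors of $S(u)$ are independent given $G$, so by (1) each $Z_k(u_k)$ is replaced by $p_k(u_k)$. ∎

This proof is short for two reasons. A rank depends on a whole codebook, whereas each factor of $S(u)$ is affine in a single entry, so its mean is immediate. Also, the union bound is linear in each $w_k$, so the weights need only be controlled on average and never have to form a distribution.

## IV. Network Model

We use the model of [7]. An *acyclic discrete network (ADN)* with $N$ nodes is a family of channels $(P_{Y_i|X^{i-1},Y^{i-1}})_{i\in[N]}$. The nodes act once each, in increasing order. Node $i$ receives a symbol in $\mathcal Y_i$ and emits a symbol in $\mathcal X_i$. These symbols may stand for sources, messages, states, channel signals or reconstructions.

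**Definition 3.** A *public-randomness coding scheme* is a distribution $P_W$ together with functions $f_i:\mathcal Y_i\times\mathcal W\to\mathcal X_i$. It is run by drawing $W\sim P_W$ and then, for $i=1,\dots,N$:

- drawing $\tilde Y_i$, given $W$ and the past, from $P_{Y_i|X^{i-1},Y^{i-1}}(\cdot\mid\tilde X^{i-1},\tilde Y^{i-1})$;
- setting $\tilde X_i=f_i(\tilde Y_i,W)$.

The scheme is *deterministic* if $W$ is constant.

Tildes mark the *actual* variables produced by a scheme. The aim is for them to behave like the *ideal* variables $(X^N,Y^N)$ specified next.

## V. Main Theorem for Acyclic Discrete Networks

Fix an ADN. For each node $i$, choose:

- integers $0\le d_i'\le d_i$ and distinct indices $a_{i,1},\dots,a_{i,d_i}\in[i-1]$;
- conditional distributions $P_{U_i|Y_i,\overline U_i'}$ and $P_{X_i|Y_i,U_i,\overline U_i'}$.

Here $\overline U_{i,k}:=U_{a_{i,k}}$, $\overline U_{i,\mathcal S}:=(\overline U_{i,k})_{k\in\mathcal S}$ and $\overline U_i':=\overline U_{i,[d_i']}$. Node $i$ must recover the first $d_i'$ auxiliaries on its list, and the remaining ones only assist it.

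Together with the channels, these choices define the *ideal distribution* of $(X^N,Y^N,U^N)$. Under this distribution, let

$$
B_{i,j}:=\gamma_{i,j}\prod_{k=j}^{d_i}\Big(2^{-\iota(\overline U_{i,k};\,\overline U_{i,[d_i]\setminus[j..k]},Y_i)+\iota(\overline U_{i,k};\,\overline U'_{a_{i,k}},Y_{a_{i,k}})}+\mathbf 1\{k>j\}\Big), \tag{4}
$$

where $\gamma_{i,j}:=\prod_{k=j+1}^{d_i}(\ln|\mathcal U_{a_{i,k}}|+1)$, and let

$$
B:=\sum_{i=1}^N\sum_{j=1}^{d_i'}B_{i,j}.
$$

The main theorem of Liu and Li and its deterministic form are as follows.

**Theorem 3 ([7]).** *For every ADN and every choice above, some public-randomness coding scheme satisfies*

$$
\delta_{\mathrm{TV}}\big(P_{X^N,Y^N},P_{\tilde X^N,\tilde Y^N}\big)\le\mathbf E\big[\min\{B,1\}\big].
$$

**Theorem 4 ([7]).** *For every ADN, every choice above and every set $\mathcal E\subseteq\prod_i\mathcal X_i\times\prod_i\mathcal Y_i$, some deterministic coding scheme satisfies*

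$$
\mathbf P\big((\tilde X^N,\tilde Y^N)\in\mathcal E\big)\le\mathbf E\Big[\min\big\{\mathbf 1\{(X^N,Y^N)\in\mathcal E\}+B,\ 1\big\}\Big].
$$

Both are proved in the appendix, where each $B_{i,j}$ comes from one application of Lemma 2.

## VI. Examples of Acyclic Discrete Networks

This section is not needed for the proof of the main theorem.

### A. One-Shot Relay Channel

An encoder maps $M\sim\mathrm{Unif}[\mathsf L]$ to $X$. A relay receives $Y_{\mathrm r}$ through $P_{Y_{\mathrm r}|X}$ and sends $X_{\mathrm r}$. The decoder receives $Y$ through $P_{Y|X,Y_{\mathrm r},X_{\mathrm r}}$.

As in [7], take $U_1=(X,M)$ with $X\sim P_X$ independent of $M$, take $U_2=U\sim P_{U|Y_{\mathrm r}}$, and let $X_{\mathrm r}$ be a function of $(Y_{\mathrm r},U)$. The product decoder outputs the message in the triple $(x,m,u)$ that minimizes

$$
\frac{Z_1(x,m)}{P_{X|U,Y}(x|u,Y)}\bigg(1+\frac{Z_2(u)}{P_{U|Y}(u|Y)}\bigg).
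$$

This rule attains the relay bound of [7]:

$$
P_e\le\mathbf E\Big[\min\Big\{(\ln|\mathcal U|+1)\,\mathsf L\,2^{-\iota(X;U,Y)}\big(2^{\iota(U;Y_{\mathrm r})-\iota(U;Y)}+1\big),\ 1\Big\}\Big].
$$

### B. A Network That Requires the Logarithmic Factor

One might hope that another argument would remove the factors $\gamma_{i,j}$. This is impossible: already with two auxiliaries, their order of growth is optimal. The example mixes many scales, as does the example in [4] showing that the strong functional representation lemma needs its logarithmic term.

**Proposition 5.** *For every positive multiple $K$ of $12$, there is a three-node instance of Theorem 3 with $\gamma_{3,1}\le2K$ whose conclusion fails if $\gamma_{3,1}$ is replaced by any $g$ with $0\le g<K/48-1/2$.*

*Proof.* Let $\mathsf L=K2^K/12$ and $T\sim\mathrm{Unif}[K]$. Given $T$, let $Y_1$ and $Y_2$ be independent uniform bit strings of lengths $T$ and $K-T$. Node $i\in\{1,2\}$ outputs $X_i=(V_i,M_i)\in\{0,1\}^K\times\mathbb Z_{\mathsf L}$. Node 3 observes $Y_3=M_1+M_2\in\mathbb Z_{\mathsf L}$.

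In the ideal distribution, for $i=1,2$, let $d_i=0$ and let $U_i=X_i$ be uniform subject to $V_i$ having prefix $Y_i$. Node 3 decodes $U_1$ and then $U_2$, and outputs $X_3=(U_1,U_2)$. Since $U_1,U_2$ are independent and uniform, (4) gives

$$
B_{3,1}=\gamma_{3,1}\frac{2^T}{\mathsf L}\big(2^{K-T}+1\big),\qquad B_{3,2}=\frac{2^{K-T}}{\mathsf L},
$$

with $\gamma_{3,1}=\ln(2^K\mathsf L)+1\le2K$. Replacing $\gamma_{3,1}$ by $g$ makes their sum at most $12(2g+1)/K<1/2$.

Call an outcome *successful* if both prefix conditions hold and $X_3=(X_1,X_2)$. The ideal outcome is always successful. It suffices to show that every scheme succeeds with probability at most $1/2$, since its total variation distance is then at least $1/2$. By conditioning on $W$, we may assume that the scheme is deterministic.

Let $\mathcal D$ be the range of $f_3$, so $|\mathcal D|\le\mathsf L$. Let

$$
\mathcal R_t:=f_1(\{0,1\}^t)\times f_2(\{0,1\}^{K-t}).
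$$

Given $T=t$, the prefix conditions force distinct successful input pairs to have distinct outputs in $\mathcal R_t\cap\mathcal D$. The success probability is therefore at most $(K2^K)^{-1}\sum_t|\mathcal R_t\cap\mathcal D|$.

For $t\le t'$, we have $|\mathcal R_t\cap\mathcal R_{t'}|\le2^t\,2^{K-t'}$. By the Cauchy–Schwarz inequality,

$$
\sum_t|\mathcal R_t\cap\mathcal D|\le\Big(|\mathcal D|\sum_{t,t'}|\mathcal R_t\cap\mathcal R_{t'}|\Big)^{1/2}\le\big(3\mathsf LK2^K\big)^{1/2}=\frac{K2^K}{2}.
$$

Hence the success probability is at most $1/2$. ∎

## VII. Concluding Remarks

The bound of Liu and Li is attained by a decoder that minimizes the error term itself, with codebook entries in place of the unknown encoding probabilities. Its analysis needs only the exponential density and a union bound. Proposition 5 shows that one logarithmic factor is unavoidable. It does not determine whether the full product $\gamma_{i,j}$ is needed for longer decoding lists.

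## Appendix

### Proof of Theorem 3 and Theorem 4

**The scheme.** The public randomness $W$ consists of exponential processes $Z_i$ over $\mathcal U_i$ and variables $W_i\sim\mathrm{Unif}[0,1]$ for $i\in[N]$, all independent. On observing $\tilde Y_i$, node $i$ proceeds as follows, using conditionals of the ideal distribution.

1. For $j=1,\dots,d_i'$, it obtains $\hat U_{i,j}$ by running, on $Z_{a_{i,j}},\dots,Z_{a_{i,d_i}}$, the product decoder for
$$
P_{\overline U_{i,[j..d_i]}\mid\overline U_{i,[j-1]},Y_i}\big(\cdot\mid\hat U_{i,[j-1]},\tilde Y_i\big).
$$
2. It selects $\tilde U_i=Z_i\big[P_{U_i|Y_i,\overline U_i'}(\cdot\mid\tilde Y_i,\hat U_{i,[d_i']})\big]$.
3. It uses $W_i$ to draw $\tilde X_i$ from $P_{X_i|Y_i,U_i,\overline U_i'}(\cdot\mid\tilde Y_i,\tilde U_i,\hat U_{i,[d_i']})$.

**The probability of one outcome.** Let $P$ and $\tilde P$ be the distributions of $(X^N,Y^N,U^N)$ and $(\tilde X^N,\tilde Y^N,\tilde U^N)$. Fix $\omega=(x^N,y^N,u^N)$ with $P(\omega)>0$. It determines the nonrandom distributions

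$$
p_i:=P_{U_i|Y_i,\overline U_i'}(\cdot\mid y_i,\overline u_i'),\qquad
Q_{i,j}:=P_{\overline U_{i,[j..d_i]}\mid\overline U_{i,[j-1]},Y_i}(\cdot\mid\overline u_{i,[j-1]},y_i).
$$

Let $G$ be the event that $Z_i[p_i]=u_i$ for all $i$. For $j\in[d_i']$, let $F_{i,j}$ be the event that the product decoder for $Q_{i,j}$ does not output $\overline u_{i,j}$. These events depend only on the codebooks $Z^N$.

The marginal of $\overline U_{i,k}$ cancels between the two information densities in (4). At $\omega$, the power of $2$ there therefore equals

$$
\frac{p_{a_{i,k}}(\overline u_{i,k})}{Q_{i,j}\big(\overline u_{i,k}\mid\overline u_{i,[k+1..d_i]}\big)}.
$$

By independence, conditioning on codebooks that a decoder does not read has no effect on it. Lemma 2 thus gives

$$
\mathbf P(F_{i,j}\mid G)\le B_{i,j}(\omega). \tag{5}
$$

Now fix codebooks for which $G$ occurs and no $F_{i,j}$ does. If node $i$ observes $y_i$, it decodes $\overline u_{i,1},\dots,\overline u_{i,d_i'}$ in turn and then selects $u_i$. Given such codebooks, the network therefore produces $\omega$ with probability

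$$
c:=\prod_{i=1}^N P_{Y_i|X^{i-1},Y^{i-1}}(y_i\mid x^{i-1},y^{i-1})\,P_{X_i|Y_i,U_i,\overline U_i'}(x_i\mid y_i,u_i,\overline u_i').
$$

By (1), $c\,\mathbf P(G)=c\prod_ip_i(u_i)=P(\omega)$. Combining this with (5),

$$
\tilde P(\omega)\ge c\,\mathbf P\Big(G\setminus\bigcup_{i,j}F_{i,j}\Big)\ge P(\omega)\max\{1-B(\omega),\,0\}. \tag{6}
$$

**Conclusion.** For any set $\mathcal E$, sum (6) over the outcomes with $(x^N,y^N)\notin\mathcal E$ and subtract from $1$. This gives

$$
\mathbf P\big((\tilde X^N,\tilde Y^N)\in\mathcal E\big)\le\mathbf E\Big[\min\big\{\mathbf 1\{(X^N,Y^N)\in\mathcal E\}+B,\ 1\big\}\Big]. \tag{7}
$$

The right side is at most $\mathbf P((X^N,Y^N)\in\mathcal E)+\mathbf E[\min\{B,1\}]$. Since the scheme does not depend on $\mathcal E$, this proves Theorem 3. For a given $\mathcal E$, the left side of (7) is an average over $W$, so some fixed value of $W$ also satisfies (7). This proves Theorem 4. ∎
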